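\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mpe}{\texttt{mpEDMD}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\muNM}{\mu_g^{(N,M)}}

\title{mpEDMD in a Single Limit: Optimal Finite-Data Convergence\\ for Measure-Preserving Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Measure-preserving extended dynamic mode decomposition (\mpe) approximates a Koopman operator by a unitary matrix built from $M$ snapshots and $N$ observables. Its convergence theory sends $M\to\infty$ before $N\to\infty$. We prove that, for data from an ergodic trajectory, one limit is enough. Spectral measures, spectra, and in-sample Koopman mode decompositions converge as $\min(N,M)\to\infty$, however ill-conditioned the Gram matrix is. We also prove a finite-data error bound for arbitrary dictionaries. If the trajectory is closed into a loop, which changes one snapshot, then the sampling term in this bound does not depend on the dictionary. For delay embedding, the expected Wasserstein error of the spectral measure is then at most $\pi/N+CM^{-1/2}$ for all $N$ and $M$, provided that time averages estimate correlations at the Monte Carlo rate. The constant $\pi$ and the rate $M^{-1/2}$ are optimal. Without closing the loop, the bound holds up to a computable factor, and we show that this factor cannot be removed.
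\end{abstract}

\section{Introduction}
Let $\Omega\subseteq\mathbb{R}^d$ be a Borel set, and consider the discrete-time system
\begin{equation}\label{eq:system}
x_{t+1}=F(x_t),\qquad t\geq0,
\end{equation}
where $F:\Omega\to\Omega$ preserves a Borel measure $\omega$. Unless stated otherwise, $\omega$ is a probability measure and $x_0$ is drawn from $\omega$. The map $F$ is unknown, and we observe the $M$ snapshot pairs
\begin{equation}\label{eq:open}
(x_0,x_1),\ (x_1,x_2),\ \ldots,\ (x_{M-1},x_M).
\end{equation}
The Koopman operator $\K g=g\circ F$ is an isometry of $L^2(\Omega,\omega)$. Our aim is to recover its spectral properties from \eqref{eq:open}, in particular the spectral measure $\mu_g$ of an observable $g$.

Extended dynamic mode decomposition (EDMD) \cite{williams,kordamezic} compresses $\K$ to the span $V_N$ of $N$ observables, called the dictionary. Colbrook's \mpe\ \cite{colbrook} replaces this compression by its unitary polar factor. It is the first stage of Rigged DMD \cite{rigged} and has been used to study chaotic transport \cite{skeleton}. The main theorems of \cite[section 5]{colbrook} give convergence of spectral measures, spectral inclusion, and convergence of the Koopman mode decomposition (KMD), all in the iterated limit $\lim_{N\to\infty}\limsup_{M\to\infty}$. For the delay dictionary $\{g,\K g,\ldots,\K^{N-1}g\}$, they bound the Wasserstein error of $\mu_g$ by $C\log(N)/N$ in the limit $M\to\infty$.

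These results do not say how much data a dictionary needs. Finite-data bounds are available for the EDMD matrix \cite{fassler}, and spectral convergence of EDMD for analytic interval maps is known under a constraint between $M$ and $N$ \cite{akindji}. A perturbation argument for \mpe\ would pass through the inverse of the Gram matrix, whose norm can grow exponentially with $N$ for delay embedding. We show that the Gram matrix can be bypassed. We treat both the usual data \eqref{eq:open}, which we call \emph{open}, and the \emph{closed} data obtained by replacing the last pair with $(x_{M-1},x_0)$. Table~\ref{tab:compare} compares the results with those of \cite{colbrook}. We prove the following.

\begin{itemize}
\item For ergodic $F$ and any dense family of dictionaries, \mpe\ converges as $\min(N,M)\to\infty$ (Theorem~\ref{thm:single}). No growth condition links $N$ and $M$. For open data we only need the algorithm to be defined, and for closed data $N$ may exceed $M$.
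\item For every $N$, $M$ and every dictionary, the computed measure $\muNM$ satisfies a deterministic error bound (Theorem~\ref{thm:rate}). Suppose that time averages estimate the correlations of $g$ with mean square error $\sigma^2/M$. For closed data and delay embedding, the bound gives
\begin{equation}\label{eq:headline}
\E\,W_1\big(\mu_g,\muNM\big)\leq\frac{\pi}{N}+\frac{C(1+\sigma)}{\sqrt M}\qquad\text{for all }N,M\geq1,
\end{equation}
with $C$ universal. The constant $\pi$ is asymptotically sharp for \mpe, and no estimator improves on the rate $M^{-1/2}$ (Theorem~\ref{thm:optimal}).
\item For open data the bound contains a computable factor $1+\chi$. Without it, \eqref{eq:headline} is false. Convergence in probability also cannot be strengthened to almost sure convergence for general dictionaries (section~\ref{sec:warning}). Closing the loop removes both defects.
\end{itemize}

\begin{table}[t]
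\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|c|}
\hline
 & \textbf{Theory in \cite{colbrook}} & \textbf{Open data} & \textbf{Closed data}\\\hline
Limit & $M\to\infty$, then $N\to\infty$ & $\min(N,M)\to\infty$ & $\min(N,M)\to\infty$\\\hline
Gram matrix & converges for fixed $N$ & invertible & arbitrary\\\hline
$W_1$ error (delays) & $C\log(N)/N$ at $M=\infty$ & $\pi/N+C(1+\chi)/\sqrt M$ & $\pi/N+C/\sqrt M$\\\hline
\end{tabular}
\caption{Convergence of \mpe\ on one trajectory. The last two entries of the last row assume \eqref{eq:variance}. The factor $\chi$ is defined in \eqref{eq:chi}.}
\label{tab:compare}
\end{table}

Some nearby results should be distinguished from ours. At $M=\infty$, \mpe\ with delays is a Szeg\H{o} quadrature rule \cite{gragg,jnt} and matches $N-1$ moments of $\mu_g$. The rate $C/N$ then follows from Borda's smoothing inequality \cite{borda} (see \cite[(3)]{slip}), much as for Lanczos quadrature \cite{chen}. We do not claim this removal of the logarithm as new. The passage from correlation errors to Wasserstein errors is studied in \cite{slip}, and methods such as \cite{kpm} work directly with estimated correlations. The difficulty for \mpe\ is that its moments at finite $M$ are not the estimated correlations. They depend on the data through an inverse Gram matrix and a polar decomposition. Circular shifts of trajectory data have been used before to approximate $\K$, for example in \cite{valva}.

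Section~\ref{sec:prelim} collects background and two lemmas from harmonic analysis. Section~\ref{sec:alg} describes \mpe\ on a trajectory and derives the basic one-step estimate. The convergence theorems and the counterexamples are in section~\ref{sec:theory}, the lower bounds are in section~\ref{sec:optimal}, and section~\ref{sec:conclusion} concludes.

\section{Mathematical preliminaries}\label{sec:prelim}
Throughout, $C$ denotes a universal constant, $a\lesssim b$ means $a\leq Cb$, and inner products are linear in the first argument.

\subsection{Spectral measures}
Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega,\omega)$. The spectral measure $\mathcal E$ of $\K$ is the compression to $L^2(\Omega,\omega)$ of the spectral measure of any unitary extension \cite[section 2]{colbrook}. It lives on the unit circle $\T$ and is determined by $\int\lambda^l\,d\mathcal E(\lambda)=\K^l$ for $l\geq0$. If $\|g\|=1$, then $\mu_g=\langle\mathcal E(\cdot)g,g\rangle$ is a probability measure with moments
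\[
c_l=\int_\T\lambda^l\,d\mu_g(\lambda)=\langle\K^lg,g\rangle,\qquad l\geq0.
\]
We denote the spectrum by $\Sp$ and the approximate point spectrum by $\Sp_{\rm ap}$. The Wasserstein distance $W_1(\mu,\nu)$ is the supremum of $\int\phi\,d(\mu-\nu)$ over real functions $\phi$ that are $1$-Lipschitz for arc length. It is at most $\pi$ and metrizes weak convergence.

\subsection{Two lemmas in the Hardy space}
Let $\|\cdot\|_1$ be the $L^1$ norm for normalized Lebesgue measure on $\T$, and let $H^1$ be the corresponding Hardy space. The first lemma is a smoothing inequality. Unlike the one in \cite{borda}, it measures moment errors in $L^1$, which is needed to avoid logarithmic losses later.

\begin{lemma}\label{lem:smooth}
Let $\mu,\nu$ be probability measures on $\T$ and $L\geq1$. Suppose that the Taylor coefficients of $\Phi\in H^1$ satisfy $l\Phi_l=\int\lambda^l\,d(\nu-\mu)$ for $1\leq l<L$. Then $W_1(\mu,\nu)\leq\pi/L+17\|\Phi\|_1$.
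\end{lemma}

\begin{proof}
Let $\phi$ be $1$-Lipschitz. The Favard--Akhiezer--Krein theorem \cite[Chapter 7]{devore} gives a real trigonometric polynomial $q(\theta)=\sum_{|l|<L}q_l\exp(il\theta)$ with $\|\phi-q\|_\infty\leq\pi/(2L)$. Bernstein's inequality gives $\|q''\|_\infty\leq L\|q'\|_\infty$. At a point $\theta$ where $|q'|$ is largest, Taylor's theorem therefore yields
\[
\frac{\|q'\|_\infty}{2L}\leq|q(\theta+1/L)-q(\theta)|\leq\frac{1+\pi}{L}.
\]
Consequently,
\[
\Big|\int q\,d(\nu-\mu)\Big|\leq2\Big|\sum_{l=1}^{L-1}lq_l\Phi_l\Big|=\frac1\pi\Big|\int_0^{2\pi}q'(\theta)\Phi(\exp(-i\theta))\,d\theta\Big|\leq4(1+\pi)\|\Phi\|_1.
\]
Replacing $q$ by $\phi$ costs at most $\pi/L$.
\end{proof}

The second lemma uses a theorem of Aleman and Siskakis \cite{aleman}: if $b$ is analytic in the unit disc and has bounded mean oscillation, then $\Gamma\mapsto\int_0^z\Gamma(\zeta)b'(\zeta)\,d\zeta$ is bounded on $H^1$. By the closed graph theorem, its norm is at most $C\|b\|_{\rm BMO}$.

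\begin{lemma}\label{lem:volterra}
Let $B(z)=\sum_{j\geq0}b_jz^j$ be a polynomial with $\sum_{j<k}|b_j|^2\leq k\epsilon^2$ for all $k\geq1$. Then $\|\int_0^z\Gamma B\,d\zeta\|_1\lesssim\epsilon\|\Gamma\|_1$ for all $\Gamma\in H^1$.
\end{lemma}

\begin{proof}
It suffices to show that $b=\sum_jb_jz^{j+1}/(j+1)$ has $\|b\|_{\rm BMO}\lesssim\epsilon$. Take an arc with length in $(2\pi/(k+1),2\pi/k]$. The sum over $j<k$ has derivative at most $\sum_{j<k}|b_j|\leq k\epsilon$, so it varies by at most $2\pi\epsilon$ on the arc. The sum over $j\geq k$ has mean square on the arc at most $(k+1)\sum_{j\geq k}|b_j|^2/(j+1)^2$. Summing over dyadic blocks shows that this is $\lesssim\epsilon^2$.
\end{proof}

\section{Measure-preserving EDMD on a trajectory}\label{sec:alg}
Let $\Psi=[\psi_1\ \cdots\ \psi_N]$ be a dictionary in $L^2(\Omega,\omega)$ with span $V_N$. Algorithm~\ref{alg} is \mpe\ with equal weights, together with the optional closing step. For open data we assume that $G$ is invertible, as in \cite{colbrook}. For closed data, if $G$ is singular, we first pass to a maximal subdictionary whose samples are linearly independent. The output need not be unique, and our upper bounds hold for every choice.

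\begin{algorithm}[t]
\caption{\mpe\ \cite{colbrook} for open or closed trajectory data.}\label{alg}
\textbf{Input:} States $x_0,\ldots,x_M$ and a dictionary $\Psi$.
\begin{algorithmic}[1]
\State Set $x_t'=x_{t+1}$ for $0\leq t<M$. For closed data, reset $x_{M-1}'=x_0$.
\State Form $G=\frac1M\sum_{t<M}\Psi(x_t)^*\Psi(x_t)$ and $A=\frac1M\sum_{t<M}\Psi(x_t)^*\Psi(x_t')$.
\State Find a singular value decomposition $G^{-1/2}A^*G^{-1/2}=U_1\Sigma U_2^*$.
\end{algorithmic}
\textbf{Output:} $\mathbb K=G^{-1/2}U_2U_1^*G^{1/2}$ and its eigendecomposition.
\end{algorithm}

We analyze the algorithm in the space of samples. Give $\mathbb C^M$ the inner product $\langle u,v\rangle_M=M^{-1}\sum_tu_t\overline{v_t}$, and write $[f]=(f(x_0),\ldots,f(x_{M-1}))$. Let $P$ be the orthogonal projection onto $V=\{[f]:f\in V_N\}$, and let $S$ be the unitary cyclic shift $(Sv)_t=v_{(t+1)\bmod M}$. Define the unit vector $\xi=(0,\ldots,0,\sqrt M)$ and put $p=P\xi$. For closed data put $e=0$. For open data define $e\in V$ by
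\[
\langle[f],e\rangle_M=\frac{f(x_M)-f(x_0)}{\sqrt M},\qquad f\in V_N.
\]
The EDMD matrix $G^{-1}A$ represents the operator $[f]\mapsto P(f(x_0'),\ldots,f(x_{M-1}'))$ on $V$, that is,
\begin{equation}\label{eq:T}
T=PS|_V+\langle\,\cdot\,,e\rangle_M\,p.
\end{equation}
The matrix $\mathbb K$ represents a unitary operator $U$ on $V$ with $T=U|T|$, where $|T|=(T^*T)^{1/2}$. The computed measure $\muNM$ is the spectral measure of $U$ for the unit vector $P[g]/\|P[g]\|_M$. It is the measure of \cite[section 5.3]{colbrook} for the least-squares coefficients of $g$. If $P[g]=0$, we let it be any probability measure.

For open data, $T$ is a rank-one perturbation of a contraction, and this perturbation can be arbitrarily large. We measure its effect by
\begin{equation}\label{eq:chi}
\chi=\min\Big\{\|e\|_M,\frac{2}{\|p\|_M}\Big\},\qquad\text{and we put}\qquad\Lambda=M\|p\|_M^2=\max_{f\in V_N,\ [f]\neq0}\frac{|f(x_{M-1})|^2}{\|[f]\|_M^2}.
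\end{equation}
For closed data $\chi=0$. For open data $\chi$ can be computed from $\Lambda=\Psi(x_{M-1})G^{-1}\Psi(x_{M-1})^*$ and
\[
M\|e\|_M^2=(\Psi(x_M)-\Psi(x_0))G^{-1}(\Psi(x_M)-\Psi(x_0))^*.
\]

The next lemma needs neither an upper nor a lower bound on $T$. It is a vector form of the Sylvester equation argument used in perturbation theory for polar factors \cite{li}.

\begin{lemma}\label{lem:polar}
Let $T=U|T|$ act on a finite-dimensional Hilbert space, with $U$ unitary. Put $Q=U(I+|T|)^{-1}$. Then $\|Q\|\leq1$, $\|QT^*\|\leq1$, and for all vectors $h,h',z$,
\begin{align}
Uh-h'&=Q\big((h-T^*h')+U^*(Th-h')\big),\label{eq:polar1}\\
2\langle Qz,h'\rangle&=\langle z,h\rangle+\langle Qz,(h'-Uh)+(h'-Th)\rangle.\label{eq:polar2}
\end{align}
In particular, $\|Uh-h'\|\leq\|Th-h'\|+\|T^*h'-h\|$.
\end{lemma}

\begin{proof}
We have $|T|=U^*T$ and $T^*=|T|U^*$. The norm bounds follow from the functional calculus for $|T|$. Expanding gives $(I+|T|)(h-U^*h')=(h-T^*h')+U^*(Th-h')$, which is \eqref{eq:polar1}. Identity \eqref{eq:polar2} follows from $\langle z,h\rangle=\langle Qz,U(I+|T|)h\rangle=\langle Qz,Uh+Th\rangle$.
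\end{proof}

\begin{proposition}\label{prop:step}
There are $u_1,u_2\in V$ with $\|u_1\|_M\leq2$ and $\|u_2\|_M\leq\chi$ that have the following properties. Given $f,f'\in V_N$, put $h=[f]$, $h'=[f']$, $r=[\K f-f']$, and
\[
\alpha=\frac{f'(x_{M-1})}{\sqrt M},\qquad\beta=\frac{f(x_M)-f(x_0)}{\sqrt M},\qquad\Delta=2\|r\|_M+2|\beta|+\chi|\alpha|.
\]
\begin{enumerate}
\item[(i)] $\|Uh-h'-\beta u_1-\alpha u_2\|_M\leq2\|r\|_M$. Hence $\|Uh-h'\|_M\leq\Delta$.
\item[(ii)] $|\langle u_1,h'\rangle_M|\leq|f(x_0)|/\sqrt M+|\alpha|+3\Delta$ and $|\langle u_2,h'\rangle_M|\leq|\beta|+\chi\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\iota=1$ for closed data and $\iota=0$ for open data. Put
\[
z_1=PS^*\xi+\iota U^*p,\qquad u_1=-Qz_1,\qquad u_2=-Qe.
\]
Clearly $\|u_1\|_M\leq2$ and $\|u_2\|_M\leq\|e\|_M$. By \eqref{eq:T}, $\|p\|_M^2e=T^*p-PS^*p$. Applying $Q$ gives $\|u_2\|_M\leq2/\|p\|_M$, so $\|u_2\|_M\leq\chi$.

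We have $Sh=h'+r-\beta\xi$, $\langle h,e\rangle_M=(1-\iota)\beta$, and $\langle h',p\rangle_M=\alpha$. Therefore
\[
Th-h'=Pr-\iota\beta p,\qquad h-T^*h'=PS^*r-\beta PS^*\xi-\alpha e.
\]
Substituting into \eqref{eq:polar1} proves (i). Since also $\|Th-h'\|_M\leq\Delta$, identity \eqref{eq:polar2} gives
\[
|\langle Qz,h'\rangle_M|\leq\tfrac12|\langle z,h\rangle_M|+\|Qz\|_M\Delta,\qquad z\in V.
\]
Now $|\langle e,h\rangle_M|\leq|\beta|$ and $|\langle z_1,h\rangle_M|\leq|\langle\xi,Sh\rangle_M|+|\langle p,Uh\rangle_M|\leq|f(x_0)|/\sqrt M+|\alpha|+\Delta$. This proves (ii).
\end{proof}

Part (i) is enough for convergence. Part (ii) says that the two error directions are almost orthogonal to the iterates of an observable, and it is responsible for the sharp rate.

\section{Convergence theory}\label{sec:theory}

\subsection{Convergence in a single limit}
We call $\{V_N\}$ \emph{dense} if $\dist(f,V_N)\to0$ for all $f\in L^2(\Omega,\omega)$. For open data, limits are taken on the event that $G$ is invertible. Thus $X\to0$ in probability means that $\mathbb P(G\text{ is invertible and }|X|>\delta)\to0$ for each $\delta>0$.

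\begin{theorem}\label{thm:single}
Let $F$ be ergodic, $\{V_N\}$ dense, $g,g'\in L^2(\Omega,\omega)$ with $\|g\|=1$, and $\phi\in C(\T)$. For open or closed data, the following hold in probability as $\min(N,M)\to\infty$.
\begin{enumerate}
\item[(i)] $\|U^lP[g]-[\K^lg]\|_M\to0$ for each $l\geq0$.
\item[(ii)] $\langle\phi(U)P[g],P[g']\rangle_M\to\int\phi\,d\langle\mathcal Eg,g'\rangle$ and $W_1(\mu_g,\muNM)\to0$.
\item[(iii)] If $\K$ is unitary, then $\|\phi(U)P[g]-[\phi(\K)g]\|_M\to0$.
\item[(iv)] $\sup_{\lambda\in\Sp_{\rm ap}(\K)}\dist(\lambda,\Sp(\mathbb K))\to0$.
\end{enumerate}
The convergence is almost sure if the $V_N$ are nested and either the data are closed, or $\Omega$ is compact and $\bigcup_NV_N$ is a dense subspace of $C(\Omega)$.
\end{theorem}

\begin{proof}
We first show that $\chi/\sqrt M\to0$ in probability. Only open data need attention. If $\omega$ has an atom, then by ergodicity it is carried by one periodic orbit. In that case $G$ is singular for large $N$ and there is nothing to prove. Otherwise, fix $k$ and partition $\Omega$ into sets $\Omega_1,\ldots,\Omega_k$ of measure $1/k$. Choose $f_i\in V_N$ with $\|f_i-1_{\Omega_i}\|\to0$ as $N\to\infty$. By stationarity,
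\[
\E|(f_i-1_{\Omega_i})(x_{M-1})|^2=\E\|[f_i-1_{\Omega_i}]\|_M^2=\|f_i-1_{\Omega_i}\|^2
\]
for every $M$, and $\|[1_{\Omega_i}]\|_M^2\to1/k$ by the ergodic theorem. With probability tending to one, some $i$ therefore has $|f_i(x_{M-1})|\geq1/2$ and $\|[f_i]\|_M^2\leq2/k$, so that $\Lambda\geq k/8$. The claim follows, since $k$ is arbitrary and $\chi/\sqrt M\leq2/\sqrt\Lambda$.

For any $f,f'\in V_N$, we have $\|P[g]-[g]\|_M\leq\|[g-f]\|_M$, and Proposition~\ref{prop:step}(i) gives
\begin{equation}\label{eq:onestep}
\begin{split}
\|UP[g]-[\K g]\|_M\leq{}&\|[g-f]\|_M+\|[\K g-f']\|_M+2\|[\K f-f']\|_M\\
&+\frac{2|f(x_M)-f(x_0)|}{\sqrt M}+\frac{\chi}{\sqrt M}|f'(x_{M-1})|.
\end{split}
\end{equation}
Choose $f\to g$ and $f'\to\K g$ in $L^2(\Omega,\omega)$ as $N\to\infty$. By stationarity, the first three terms tend to zero in mean square, uniformly in $M$, and the point values of $f$ and $f'$ are bounded in mean square. This proves (i) for $l=0,1$. Applying the case $l=1$ to $\K g,\K^2g,\ldots$ proves (i) by induction.

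By (i) and the ergodic theorem, $\langle U^lP[g],P[g']\rangle_M\to\langle\K^lg,g'\rangle$ for $l\geq0$. Negative powers follow by exchanging $g$ and $g'$. Uniform approximation of $\phi$ by trigonometric polynomials gives the first part of (ii), and taking $g'=g$ gives the second. If $\K$ is unitary, apply (i) to $\K^{-l}g$ and multiply by $U^{-l}P$. This extends (i) to negative $l$, and (iii) follows by the same approximation. For (iv), the normality of $U$ gives, for any unit observable $g$,
\[
\dist(\lambda,\Sp(\mathbb K))\leq\frac{\|(U-\lambda)P[g]\|_M}{\|P[g]\|_M}\longrightarrow\|(\K-\lambda)g\|.
\]
The limit can be made arbitrarily small if $\lambda\in\Sp_{\rm ap}(\K)$. Applying this on a finite net of $\Sp_{\rm ap}(\K)$ proves (iv).

Now let the spaces be nested. Fix $\delta>0$ and choose $f,f'\in V_{N_0}$ within $\delta$ of $g,\K g$. Then \eqref{eq:onestep} holds for all $N\geq N_0$, and only its last term depends on $N$. By Birkhoff's theorem, the sum of the other terms almost surely has limit at most $6\delta$ as $M\to\infty$. For closed data the last term vanishes. In the compact case $f'$ is bounded, so it suffices to show that $\Lambda\to\infty$ almost surely. We may again assume that $\omega$ has no atoms. Given $k$, each point has a continuous bump function equal to $1$ there and with squared norm less than $1/k$. By density and compactness, some $V_{N_1}$ contains finitely many functions $f_i$ with $\|f_i\|^2<1/k$ and $\max_i|f_i|>1/2$ on $\Omega$. Almost surely, $\Lambda\geq k/4$ for all $N\geq N_1$ once $M$ is large. Thus (i) holds almost surely, and (ii)--(iv) follow as before.
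\end{proof}

The vector $U^lP[g]$ consists of the $l$-step KMD predictions of $g$ started at the sample points. Parts (i) and (iii) are therefore in-sample statements, and we make no claim about the $L^2(\Omega,\omega)$ error when $N$ is comparable to $M$. The measures and eigenvalues in (ii) and (iv) are the same objects as in \cite{colbrook}.

\begin{remark}[Non-ergodic systems]
Take $J$ independent trajectories of length $M_0$ with initial states drawn from $\omega$, and close each one separately. Then $T=PS|_V$ for a permutation matrix $S$ of size $M=JM_0$. Lemma~\ref{lem:polar} gives $\|U[f]-[f']\|_M\leq2\|S[f]-[f']\|_M$, and $\E\|S[f]-[\K f]\|_M^2\leq4\|f\|^2/M_0$. The weak law of large numbers in $J$ holds uniformly in $M_0$, by truncation, and replaces the ergodic theorem. Hence (i)--(iv) hold in probability as $\min(N,J,M_0)\to\infty$, without ergodicity.
\end{remark}

\subsection{Rates for scalar-valued spectral measures}
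Put $\ell_j=\log(j+2)/(j+1)$. This sequence decreases, and $\ell_j\leq2\ell_{j+1}$. We first bound the effect of perturbing an orbit of a unitary operator. Errors in arbitrary directions are summed with the weights $\ell_j$. Errors in fixed directions that are almost orthogonal to the orbit do not accumulate.

\begin{lemma}\label{lem:orbit}
Let $U$ be unitary on a Hilbert space. Let $y_0,\ldots,y_{n-1},v_1,v_2$ be vectors with $\|y_0\|=1$ and $\|v_i\|\leq1$. Suppose that for $0\leq j\leq n-2$ and $i=1,2$,
\[
Uy_j-y_{j+1}=b_{1j}v_1+b_{2j}v_2+\rho_j,\qquad|b_{ij}|\leq w_j,\qquad\|\rho_j\|\leq\zeta_j,\qquad|\langle v_i,y_{j+1}\rangle|\leq w_j+\zeta_j,
\]
and that $\sum_{j<k}w_j^2\leq k\epsilon^2$ for $1\leq k<n$. Let $\nu$ be the spectral measure of $U$ for $y_0$, and let $\mu$ be a probability measure with moments $c_l$. Then
\[
W_1(\mu,\nu)\leq\frac\pi n+C\bigg(\epsilon+\sum_{j=0}^{n-2}\ell_j\zeta_j+\Big(\sum_{l=1}^{n-1}\frac{|\langle y_l,y_0\rangle-c_l|^2}{l^2}\Big)^{1/2}\bigg).
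\]
\end{lemma}

\begin{proof}
Let $L\leq n$ be the largest integer with $(L-1)\epsilon\leq1$. Then $\pi/L\leq\pi/n+\pi\epsilon$, so we may assume that $L\geq2$. In this proof $j$ and $m$ range over $0,\ldots,L-2$. Put $Z=\sum_j\ell_j\zeta_j$ and $B_i(z)=\sum_jb_{ij}z^j$. Telescoping gives
\begin{equation}\label{eq:telescope}
U^ly_0-y_l=\sum_{j<l}U^{l-1-j}(b_{1j}v_1+b_{2j}v_2+\rho_j),\qquad1\leq l<L.
\end{equation}
For vectors $u,y$, the numbers $\langle U^lu,y\rangle$ are the moments of a complex measure of total variation at most $\|u\|\|y\|$. Hence, for any $\sum_lk_lz^l\in L^1(\T)$,
\begin{equation}\label{eq:conv}
\Big\|\sum_lk_l\langle U^lu,y\rangle z^l\Big\|_1\leq\|u\|\|y\|\Big\|\sum_lk_lz^l\Big\|_1.
\end{equation}

We begin with the terms $\rho_j$. We have $\|\sum_{l>j}z^l/l\|_1\lesssim\ell_j$. Indeed, with $z=\exp(i\theta)$, Abel summation bounds the sum by $\pi/((j+1)|\theta|)$, and on $|\theta|\leq1/(j+1)$ one uses the Cauchy--Schwarz inequality and Parseval's identity instead. By \eqref{eq:conv},
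\[
\Phi^{(0)}(z)=\sum_j\sum_{l>j}\langle U^{l-1-j}\rho_j,y_0\rangle\frac{z^l}{l}\qquad\text{satisfies}\qquad\|\Phi^{(0)}\|_1\lesssim Z.
\]

Next, fix $i$ and put $\gamma_k=\langle U^kv_i,y_0\rangle$. Let $\tau_k=(1-|k|/L)_++(1-|k-L|/L)_+$, which equals $1$ for $0\leq k\leq L$. These are the coefficients of a sum of two modulated Fej\'er kernels, so $\|\sum_{k\in\mathbb Z}\tau_k\gamma_kz^k\|_1\leq2$ by \eqref{eq:conv}. We want to bound the analytic part $\Gamma_i=\sum_{k\geq0}\tau_k\gamma_kz^k$. The complex conjugate of the remaining part is $\sum_{k=1}^{L-1}(1-k/L)\langle U^ky_0,v_i\rangle z^k$. By \eqref{eq:telescope}, this is a Fej\'er mean of
\[
\sum_j\langle y_{j+1},v_i\rangle z^{j+1}+z\sum_{i'=1}^2B_{i'}(z)\sum_m\langle U^mv_{i'},v_i\rangle z^m+\sum_jz^{j+1}\sum_m\langle U^m\rho_j,v_i\rangle z^m.
\]
We estimate the $L^1$ norms of these three terms. By the almost orthogonality hypothesis, the first is at most $\epsilon\sqrt{L-1}+\sum_j\zeta_j\leq1+\sum_j\zeta_j$. By the Cauchy--Schwarz inequality, the second is at most $2\epsilon\sqrt{L-1}\sqrt{L-1}\leq2$. By \eqref{eq:conv} and the bound on the Dirichlet kernel, the third is $\lesssim\log(L)\sum_j\zeta_j$. Fej\'er means are contractions on $L^1$, so
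\[
\|\Gamma_i\|_1\lesssim1+\log(L)\sum_j\zeta_j.
\]
Since $\epsilon\log(L)\leq\ell_{L-2}\leq\ell_j$, Lemma~\ref{lem:volterra} shows that $\Phi^{(i)}=\int_0^z\Gamma_iB_i\,d\zeta$ satisfies $\|\Phi^{(i)}\|_1\lesssim\epsilon+Z$.

For $1\leq l<L$, the coefficient of $z^l$ in $\Phi^{(i)}$ is $l^{-1}\sum_{j<l}b_{ij}\langle U^{l-1-j}v_i,y_0\rangle$. By \eqref{eq:telescope}, the function
\[
\Phi=\Phi^{(0)}+\Phi^{(1)}+\Phi^{(2)}+\sum_{l=1}^{L-1}(\langle y_l,y_0\rangle-c_l)\frac{z^l}{l}
\]
satisfies the hypothesis of Lemma~\ref{lem:smooth}. Bounding the last sum by its $L^2$ norm completes the proof.
\end{proof}

For an observable $g$, write $a_t=g(x_t)$ and let
\[
\hat c_l=\frac1M\sum_{t=0}^{M-1}a_{t+l}\overline{a_t}
\]
be its empirical correlations. The following bound holds for each individual trajectory.

\begin{theorem}\label{thm:rate}
Let $\|g\|=1$, $\hat c_0>0$, $n\geq1$, and $f_0,\ldots,f_{n-1}\in V_N$. Define
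\[
\eta_j^2=\frac1M\sum_{t=0}^{M}|f_j(x_t)-a_{t+j}|^2,\qquad m^2=\max_{1\leq k\leq n}\frac1k\sum_{j<k}\big(|a_j|^2+|a_{M+j}|^2\big).
\]
Then, for open or closed data and all $N$ and $M$,
\[
W_1\big(\mu_g,\muNM\big)\leq\frac\pi n+\frac{C(1+\chi)}{\sqrt{\hat c_0}}\Big(\frac{m}{\sqrt M}+\sum_{j=0}^{n-1}\ell_j\eta_j\Big)+C\Big(\sum_{l=1}^{n-1}\frac{|\hat c_l/\hat c_0-c_l|^2}{l^2}\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
Let $y_j=[\K^jg]$ and let $\widetilde U=U\oplus I$ on $\mathbb C^M=V\oplus V^\perp$. Apply Proposition~\ref{prop:step} with $f=f_j$ and $f'=f_{j+1}$. The definition of $\eta_j$ gives $\|[f_j]-y_j\|_M\leq\eta_j$, $\|r\|_M\leq\eta_j+\eta_{j+1}$, and
\[
\Big|\alpha-\frac{a_{M+j}}{\sqrt M}\Big|\leq\eta_{j+1},\qquad\Big|\beta-\frac{a_{M+j}-a_j}{\sqrt M}\Big|\leq2\eta_j,\qquad\frac{|f_j(x_0)-a_j|}{\sqrt M}\leq\eta_j.
\]
Set
\[
v_1=\frac{u_1}2,\qquad v_2=\frac{u_2}{1+\chi},\qquad b_{1j}=\frac{2(a_{M+j}-a_j)}{\sqrt M},\qquad b_{2j}=\frac{(1+\chi)a_{M+j}}{\sqrt M},
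\]
and, for a sufficiently large universal $C$,
\[
w_j=C(1+\chi)\frac{|a_j|+|a_{M+j}|}{\sqrt M},\qquad\zeta_j=C(1+\chi)(\eta_j+\eta_{j+1}).
\]
Part (i) of the proposition gives $\|\widetilde Uy_j-y_{j+1}-b_{1j}v_1-b_{2j}v_2\|_M\leq\zeta_j$. Since $\Delta\lesssim(1+\chi)((|a_j|+|a_{M+j}|)/\sqrt M+\eta_j+\eta_{j+1})$, part (ii) gives $|\langle v_i,y_{j+1}\rangle_M|\leq w_j+\zeta_j$.

Divide $y_j$, $b_{ij}$, $w_j$ and $\zeta_j$ by $\|y_0\|_M=\sqrt{\hat c_0}$. Lemma~\ref{lem:orbit} then applies with $\epsilon\lesssim(1+\chi)m/\sqrt{M\hat c_0}$. It proves the stated bound for the spectral measure of $\widetilde U$ for $y_0/\sqrt{\hat c_0}$. That measure is $(1-s)\muNM+s\delta_1$, where $s=\|(I-P)y_0\|_M^2/\hat c_0\leq\eta_0/\sqrt{\hat c_0}$. Replacing it by $\muNM$ costs at most $\pi s$, which is absorbed by the term $\ell_0\eta_0$.
\end{proof}

To obtain a rate in $M$, we must know how quickly time averages converge. We assume that
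\begin{equation}\label{eq:variance}
\E|\hat c_l-c_l|^2\leq\sigma^2/M,\qquad0\leq l<n.
\end{equation}
This condition involves only $g$ and not the dictionary. For example, it holds with $\sigma$ independent of $n$ and $M$ if $g$ is real and $(a_t)$ has absolutely summable cumulants of orders two, three and four. In the next result we put $\chi=\infty$ if the data are open and $G$ is singular.

\begin{corollary}\label{cor:expect}
Suppose that $\|g\|=1$ and \eqref{eq:variance} holds. For closed data and every dictionary,
\begin{equation}\label{eq:expect}
\E\,W_1\big(\mu_g,\muNM\big)\leq\frac\pi n+\frac{C(1+\sigma)}{\sqrt M}+C\sum_{j=0}^{n-1}\ell_j\dist(\K^jg,V_N).
\end{equation}
For open data and $\chi_0\geq0$, the same bound holds for $\E[W_1(\mu_g,\muNM)1_{\{\chi\leq\chi_0\}}]$, with $C$ replaced by $C(1+\chi_0)$.
\end{corollary}

\begin{proof}
Let $f_j$ be the orthogonal projection of $\K^jg$ onto $V_N$. By stationarity, $\E\eta_j\leq\sqrt2\dist(\K^jg,V_N)$. The maximal ergodic theorem gives $\mathbb P(\sup_kk^{-1}\sum_{j<k}|a_j|^2>s^2)\leq s^{-2}$, and likewise for $a_{M+j}$. Hence $\E m\leq4$. The event $\hat c_0<1/2$ has probability at most $2\sigma/\sqrt M$, and on it we use $W_1\leq\pi$. Otherwise $|\hat c_l/\hat c_0-c_l|\leq2|\hat c_l-c_l|+2|\hat c_0-1|$. Now take expectations in Theorem~\ref{thm:rate} and use \eqref{eq:variance} and Jensen's inequality.
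\end{proof}

For the delay dictionary we take $n=N$. The last sum in \eqref{eq:expect} vanishes, and we obtain \eqref{eq:headline}. More generally, enlarging a dictionary never increases the right-hand side of \eqref{eq:expect}.

\begin{remark}[The size of $\chi$]\label{rem:chi}
Consider open data and the delay dictionary. Assume \eqref{eq:variance} with $n=N$, and suppose that $\mu_g$ dominates $c>0$ times normalized Lebesgue measure. Then $\E G\geq cI$ and $\E\|G-\E G\|_F^2\leq\sigma^2N^2/M$. If $G\geq cI/2$, then $\|e\|_M^2\leq2\|\Psi(x_M)-\Psi(x_0)\|_2^2/(cM)$. Markov's inequality gives
\[
\mathbb P(\chi>1)\leq\frac{4\sigma^2N^2}{c^2M}+\frac{8N}{cM}.
\]
So if $N$ is a small multiple of $\sqrt M$, open data also attain the rate $M^{-1/2}$ with probability close to one.
\end{remark}

Lemma~\ref{lem:orbit} also gives a rate for general dictionaries in the full setting of \cite{colbrook}. There $\omega$ need not be finite or ergodic, and the snapshots and weights form any quadrature rule with $G_{jk}\to\langle\psi_k,\psi_j\rangle$ and $A_{jk}\to\langle\K\psi_k,\psi_j\rangle$ as $M\to\infty$.

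\begin{corollary}\label{cor:large}
In this setting, let the dictionary be linearly independent and $\|g\|=1$. Compute $\muNM$ from the normalized coefficients of the orthogonal projection of $g$ onto $V_N$. Then, for every $n\geq1$,
\[
\limsup_{M\to\infty}W_1\big(\mu_g,\muNM\big)\leq\frac\pi n+C\sum_{j=0}^{n-1}\ell_j\dist(\K^jg,V_N).
\]
\end{corollary}

\begin{proof}
Let $\mathcal P$ be the orthogonal projection onto $V_N$. Every limit point of $\mathbb K$ represents a unitary polar factor $U$ of $T=\mathcal P\K|_{V_N}$ \cite[Proposition 4.1(i)]{colbrook}. Put $y_j=\K^jg$ and $d_j=\dist(y_j,V_N)$. Since $\K^*y_{j+1}=y_j$, we have $\|T\mathcal Py_j-\mathcal Py_{j+1}\|\leq d_j$ and $\|T^*\mathcal Py_{j+1}-\mathcal Py_j\|\leq d_{j+1}$. Lemma~\ref{lem:polar} gives $\|(U\oplus I)y_j-y_{j+1}\|\leq2(d_j+d_{j+1})$. Apply Lemma~\ref{lem:orbit} with $v_1=v_2=0$ and $\epsilon=0$, and finish as in Theorem~\ref{thm:rate}.
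\end{proof}

\subsection{Warning examples}\label{sec:warning}
We now show that the weaker conclusions for open data cannot be improved in general. Both examples use the following mechanism.

\begin{lemma}\label{lem:bad}
Suppose that the data are open, $G$ is invertible, $1\in V_N$, $\Lambda\leq4$, and $\|e\|_M\geq20\sqrt M$. Then $\operatorname{Re}\langle U[1],[1]\rangle_M\leq0.92$.
\end{lemma}

\begin{proof}
Let $\hat e$ and $\hat p$ be the normalizations of $e$ and $p$. Since $\langle[1],p\rangle_M=M^{-1/2}$, we have $\varrho=\|e\|_M\|p\|_M\geq20$ and $\langle[1],\hat p\rangle_M=\Lambda^{-1/2}\geq1/2$. By \eqref{eq:T} and Lemma~\ref{lem:polar} applied to $T/\varrho$, we have $\|U\hat e-\hat p\|_M\leq2/\varrho\leq0.1$. Since $[1]\perp e$, it follows that $|\langle U[1],\hat p\rangle_M|\leq0.1$. Hence $\|U[1]-[1]\|_M\geq0.4$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:bad1}
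Let $N\geq3$ and $M\geq2N$. There are an ergodic system and a unit observable $g$, satisfying \eqref{eq:variance} with $\sigma=1$ for all $l$, with the following property. For open data and the delay dictionary, with probability at least $1/3$, $G$ is invertible and $W_1(\mu_g,\muNM)\geq1/20$.
\end{proposition}

\begin{proof}
Let $J=3(M+N)$ and $F(x)=x+1\bmod J$ on $\{0,\ldots,J-1\}$, with the uniform measure. Call $x_0$ admissible if $x_0\leq2(M+N)$ and $x_0+M$ is even. This has probability at least $1/3$, and the data then do not wrap around.

Let $\mathcal S$ be the shift on sequences. For $R>1$, put $q(z)=(z-1)(z-1/R)^{N-2}$. Let $y_t=R^t$ for even $t$ and $y_t=0$ for odd $t$. We first consider the auxiliary dictionary
\[
V_N^\circ=\ker q(\mathcal S)+\operatorname{span}\{y\}
\]
along an admissible trajectory, and let $R\to\infty$. The first summand tends to the sequences that are constant from $x_{N-2}$ onwards. On $x_0,\ldots,x_{M-1}$, the sequence $R^{-x_{M-2}}y$ tends to the indicator of $x_{M-2}$, whereas its value at $x_M$ is $R^2$. The sampled space thus tends to the span of $1$ and the indicators of $x_0,\ldots,x_{N-3},x_{M-2}$. Hence $G$ is invertible for large $R$, $\Lambda\to M/(M-N+1)<2$, and $\|e\|_M\to\infty$. Fix $R$ so that Lemma~\ref{lem:bad} applies to $V_N^\circ$ for every admissible $x_0$.

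Let $b_t=t^{N-3}R^{-t}$, let $b'$ solve $q(\mathcal S)b'=y$, and let $g$ be the normalization of $1+\delta b+\delta'b'$ on $\{0,\ldots,J-1\}$, where $\delta,\delta'>0$. The delay dictionary has the same span as $g,\ldots,\K^{N-2}g$ and $q(\K)g/\delta'$. Along an admissible trajectory, the last function is a multiple of $y$. The minimal polynomial annihilating $1+\delta b$ is $q$. So, as $\delta'\to0$ with $\delta$ fixed, these $N$ functions converge on $x_0,\ldots,x_M$ to a basis of $V_N^\circ$. Every limit point of $U$ is then a polar factor for $V_N^\circ$ and obeys Lemma~\ref{lem:bad}.

Choose $\delta$ small and then $\delta'$ small, so that $g$ is uniformly close to $1$. Then $|\hat c_l-c_l|\leq M^{-1/2}$ for all $l$ and $\operatorname{Re}c_1\geq0.99$. For admissible $x_0$, also $\int\operatorname{Re}\lambda\,d\muNM\leq0.93$. Since $\operatorname{Re}\lambda$ is $1$-Lipschitz, the result follows.
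\end{proof}

Thus, for open data, no bound depending only on $N$, $M$ and $\sigma$ can tend to zero as $\min(N,M)\to\infty$. This is consistent with Theorem~\ref{thm:single}, in which the system is fixed. For a fixed system, it is almost sure convergence that can fail.

\begin{proposition}\label{prop:bad2}
Let $F$ be an irrational rotation of $\mathbb R/\mathbb Z$ and $g=1$. There are nested dense dictionaries, integers $N_k\to\infty$, and random times $M_k\to\infty$ with the following property. For open data, almost surely $G$ is invertible and $W_1(\mu_g,\mu_g^{(N_k,M_k)})\geq0.08$ for all large $k$.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the space of mean-zero step functions that vanish near $0$. Fix a sequence in $\mathcal Z$ that is dense in $\{1\}^\perp$. The dictionary will consist of $1$ and elements of $\mathcal Z$. At stage $k$, first enlarge it so that its span contains the first $k$ terms of the sequence. Then choose $\varphi\in\mathcal Z$ outside this span and append
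\[
\psi=\varphi+R\,(1_{F(B)}-1_{F^2(B)}),\qquad B=[0,b),
\]
which lies in $\mathcal Z$ for small $b>0$. Let $N_k$ be the resulting size, and let $M_k-1$ be the first time at which the trajectory visits $B$.

Almost surely, the following hold for small $b$. The functions $\psi$ and $\varphi$ agree at $x_0,\ldots,x_{M_k-1}$, we have $\psi(x_{M_k})=\varphi(x_{M_k})+R$, and all nonconstant dictionary elements vanish at $x_{M_k-1}$. Moreover, $M_k\to\infty$ as $b\to0$. By the ergodic theorem, $G$ tends to an invertible Gram matrix in which $1$ is orthogonal to the other elements. Hence $\Lambda\to1$. Neither $G$ nor $\Lambda$ depends on $R$, while $\|e\|_{M_k}\to\infty$ as $R\to\infty$. We can therefore choose $b$ and then $R$ so that, with probability at least $1-2^{-k}$, $M_k\geq k$ and Lemma~\ref{lem:bad} applies. Since $\mu_g=\delta_1$, the Borel--Cantelli lemma completes the proof.
\end{proof}

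\section{Optimality of the rate}\label{sec:optimal}
Neither term of \eqref{eq:headline} can be improved. Part (i) below concerns the particular quadrature rule that \mpe\ selects. Part (ii) applies to every method that uses the time series of $g$, including delay embedding with $N\leq M$.

\begin{theorem}\label{thm:optimal}
\leavevmode
\begin{enumerate}
\item[(i)] For each $N\geq2$, there are an ergodic system and a unit observable $g$ such that, for the delay dictionary and open or closed data, almost surely
\[
\lim_{M\to\infty}W_1\big(\mu_g,\muNM\big)\geq\frac{\pi-CN^{-1/3}}{N}.
\]
\item[(ii)] For each $M$, there are two ergodic systems with unit observables $g$, both satisfying \eqref{eq:variance} with $\sigma^2=2$ for all $l$, such that every estimator $\hat\mu$ based on $a_0,\ldots,a_{2M-1}$ has $\E\,W_1(\mu_g,\hat\mu)\geq1/(8\sqrt M)$ for one of them.
\end{enumerate}
\end{theorem}

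\begin{proof}
For (i), let $r=1-N^{-2/3}$ and let $\mu^\circ$ be the Poisson measure, with moments $r^{|l|}$. For $k\geq2$, let $T_k$ be the compression of multiplication by $z$ to the polynomials of degree less than $k$ in $L^2(\mu^\circ)$. The polynomial $w=z^{k-2}(z-r)$ is orthogonal to $1,\ldots,z^{k-2}$, and $T_kw=0$. The polynomial $1-rz$ has the same norm as $w$ and is orthogonal to $z,\ldots,z^{k-1}$. So for $|\beta|=1$, the map
\[
U_{k,\beta}:\quad z^j\mapsto z^{j+1}\quad(j\leq k-2),\qquad w\mapsto\beta(1-rz)
\]
is a unitary polar factor of $T_k$. It is multiplication by $z$ modulo $z^{k-1}(z-r)-\beta(1-rz)$. Its spectral measure $\nu_{k,\beta}$ for the constant $1$ has moments $r^l$ for $0\leq l<k$, and is supported where
\[
B_k(z):=z^{k-1}\frac{z-r}{1-rz}=\beta.
\]

Put $\mu=\nu_{N+1,-1}$ and $\nu=\nu_{N,1}$. If $\lambda=\exp(i\theta)\in\operatorname{supp}\mu$ with $|\theta|\leq\pi$, then $B_N(\lambda)=-1/\lambda$, which is at arc distance $\pi-|\theta|$ from $1$. The argument of $B_N$ has derivative at most $N+2/(1-r)$ on $\T$. Moreover,
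\[
\int|\theta|\,d\mu\leq\frac\pi2\Big(\int|1-\lambda|^2\,d\mu\Big)^{1/2}=\frac\pi2\sqrt{2(1-r)}.
\]
Therefore
\[
W_1(\mu,\nu)\geq\int\dist(\lambda,\operatorname{supp}\nu)\,d\mu(\lambda)\geq\frac{\pi-\frac\pi2\sqrt{2(1-r)}}{N+2/(1-r)}\geq\frac{\pi-CN^{-1/3}}{N}.
\]

To make the output of \mpe\ unique, let $\mu'=(1-1/N)\mu+\nu/N$. The measures $\mu^\circ,\mu,\nu,\mu'$ induce the same inner product on polynomials of degree less than $N$. The compression of multiplication by $z$ is $T_N$ for $\mu$ and $U_{N,1}$ for $\nu$. For $\mu'$ it is therefore $U_{N,1}((1-1/N)|T_N|+I/N)$, which is invertible with polar factor $U_{N,1}$. Also $W_1(\mu',\nu)=(1-1/N)W_1(\mu,\nu)$.

It remains to realize $\mu'=\sum_k\kappa_k\delta_{\lambda_k}$ dynamically. Let $F$ be the rotation by $(\lambda_k)_k$ on the closed subgroup of a torus that this point generates, with Haar measure. This system is ergodic, and the coordinates $z_k$ are orthonormal eigenfunctions. Hence $g=\sum_k\sqrt{\kappa_k}z_k$ has $\mu_g=\mu'$. The matrices $G$ and $A$ converge almost surely, and the polar factor is continuous at invertible matrices. Thus $\muNM\to\nu$, proving (i).

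For (ii) we use Le Cam's two-point method \cite[Chapter 2]{tsybakov}. Let $a_0$ be a uniform random sign and $a_{t+1}=a_ts_t$, where the $s_t$ are independent signs of mean $\rho\in\{0,(8M)^{-1/2}\}$. The shift on the path space, viewed as a Cantor set, is ergodic. Let $g$ be the first coordinate, so that $c_l=\rho^l$. The products $s_t\cdots s_{t+l-1}$ have covariance between $0$ and $\rho^{2k}$ at lag $k$. Hence $\E|\hat c_l-c_l|^2\leq(1+\rho^2)/((1-\rho^2)M)\leq2/M$.

Testing against $\operatorname{Re}\lambda$ shows that the two spectral measures are at least $(8M)^{-1/2}$ apart. The chi-squared divergence between the two laws of $(a_0,\ldots,a_{2M-1})$ is $(1+1/(8M))^{2M-1}-1\leq\exp(1/4)-1$, so their total variation distance is less than $0.27$. The two expected errors therefore sum to at least $0.73(8M)^{-1/2}$, and one of them exceeds $1/(8\sqrt M)$.
\end{proof}

For $\rho=0$, the measure $\mu_g$ is Lebesgue measure, which is at distance at least $\pi/(2N)$ from any measure with $N$ atoms. So for $N\leq M$, over all systems satisfying \eqref{eq:variance} with $\sigma^2=2$, the worst expected error of \mpe\ with delays and closed data is of exact order $N^{-1}+M^{-1/2}$.

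\section{Conclusion}\label{sec:conclusion}
On an ergodic trajectory, \mpe\ converges however the dictionary and the data grow together. After one snapshot is changed, it approximates spectral measures at the optimal rate, with a sampling error that does not depend on the dictionary. For the unmodified data, the same rate holds up to the computable factor $1+\chi$, which cannot be removed in general. Our finite-data results assume exact arithmetic and trajectory data. For independent snapshot pairs and high-order quadrature rules, we obtain only the large-data bound of Corollary~\ref{cor:large}. It also remains open whether $\chi$ stays bounded in probability for a fixed, rapidly mixing system when the number of delays exceeds the range of Remark~\ref{rem:chi}.

\end{document}
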